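# Rigidity for the operads of planar forests without connectedness or coassociativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foissy introduced two operads of planar forests, $\mathbb P_\nearrow$ and $\mathbb P_\searrow$, and proved that a connected double $\mathbb P_\nearrow$-bialgebra is free. We show that the compatibility relations alone give a natural morphism to a completed free algebra, which is an isomorphism on all nilpotent quotients. Connectedness alone makes it an isomorphism onto the free algebra. The coalgebra axioms alone make it preserve the coproducts. We then determine all infinitesimal compatibility laws for which this holds, for both forest operads and for the dendriform operad. Whatever the number of coproducts, rigidity is decided by three elements of degree at most 3. For two coproducts we list all rigid laws. They include a two-parameter family for $\mathbb P_\nearrow$ and a one-parameter family for $\mathbb P_\searrow$, whose general members lie outside the scope of Loday's rigidity theorem.

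## 1. Introduction

The field $K$ is arbitrary and algebras have no unit. A product written on the left of a tensor acts on its first factor, and one written on the right acts on its last factor.

Consider two products $*_1={\succ}$ and $*_2={\prec}$. For $s\in K^2$ put $*_s=s_1{*_1}+s_2{*_2}$. For $\ell,r\in K^2$, let $\mathcal P_{\ell,r}$ be the nonsymmetric operad with relations

$$
(x*_\ell y)\succ z=x\succ(y\succ z),\quad (x\succ y)\prec z=x\succ(y\prec z),\quad (x\prec y)\prec z=x\prec(y*_r z). \tag{1}
$$

We study three cases:

- $\mathbb P_\nearrow$, the duplicial operad: $\ell=(1,0)$, $r=(0,1)$.
- $\mathbb P_\searrow$: $\ell=r=(0,1)$.
- $\mathrm{Dend}$, the dendriform operad: $\ell=r=(1,1)$.

In the first two, $\prec$ is Foissy's concatenation and $\succ$ is his grafting. In all three, the dimension in arity $n$ is the Catalan number $\mathrm{Cat}_n$ ([F1, Theorem 9], [L1]).

### 1.1. Known results

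Let $A$ be a $\mathbb P_\nearrow$-algebra with maps $D,d:A\to A\otimes A$ such that

$$
\begin{aligned}
D(x*y)&=x\otimes y+Dx*y+x*Dy\qquad(*\in\{\succ,\prec\}),\\
d(x\prec y)&=x\otimes y+dx\prec y+x\prec dy,\qquad d(x\succ y)=x\succ dy.
\end{aligned}\tag{2}
$$

Foissy's rigidity theorem [F1, Theorem 45] assumes in addition that $A$ is connected and that

$$
D\text{ and }d\text{ are coassociative},\qquad (D\otimes1)d=(1\otimes d)D. \tag{3}
$$

It concludes that $A$ is freely generated by its primitive elements. For $\mathbb P_\searrow$, [F1] proves only a Cartier–Milnor–Moore theorem with one coproduct; see also [Ma].

The strongest general results I know are Loday's rigidity theorem [L2, Theorem 2.3.7] and its extensions by Livernet, Mesablishvili and Wisbauer [LMW] and by Burgunder and Delcroix-Oger [BD1]. For operads, all three assume conilpotency, coalgebra axioms, and an isomorphism between the free algebra and the cofree coalgebra. Individual rigidity theorems for duplicial and dendriform structures appear in [L2, F2, F3, BD2].

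Freeness without coassociativity is classical in a different setting. Leray's theorem and its operadic form [MM, O] treat connected graded algebras with a multiplicative comultiplication.

### 1.2. Definitions

Let $\mathcal P$ be an operad generated by finitely many binary products. Assume that $\mathcal P$ is nonsymmetric or that $\operatorname{char}K=0$. Write $F(V)=\bigoplus_{n\ge1}F_n(V)$ for the free algebra, and $\widehat F(V)=\prod_n F_n(V)$. For an algebra $A$, put $A^1=A$ and $A^n=\sum_*\sum_{p+q=n}A^p*A^q$.

Fix finitely many coproduct symbols $\delta$. A **rule** expresses each $\delta(x*y)$ as a linear combination of terms built as follows:

1. Apply the identity or one coproduct to each of $x$ and $y$.
2. Distribute the resulting tensor factors into two nonempty groups.
3. Apply an operation of $\mathcal P$ to each group.

A **bialgebra** is a $\mathcal P$-algebra with linear maps $\delta:A\to A\otimes A$ satisfying the rule. *No coalgebra axiom is assumed.* An element is **primitive** if every $\delta$ kills it.

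Let $T_n$ be the finite set of formal iterated coproducts with $n$ outputs, mixed ones included, with $T_1=\{\mathrm{id}\}$. A bialgebra is **connected** if each element is killed by all of $T_n$ for all large $n$.

A bialgebra structure on $F(V)$ with $V$ primitive is unique if it exists. We call it **standard**. A rule is **rigid** if, for every $V$, the standard bialgebra exists and its space of primitives is $V$.

For the standard bialgebra, define

$$
\phi_n:F_n(V)\to (V^{\otimes n})^{T_n},\qquad t\mapsto (c(t))_{c\in T_n}.
$$

Let $\mathcal C$ be an operad generated by the coproduct symbols. A **$\mathcal C$-bialgebra** is a bialgebra whose coproducts satisfy the identities of $\mathcal C$. Let $Z_n(V)\subseteq(V^{\otimes n})^{T_n}$ consist of the families satisfying the identities of $\mathcal C$ in arity $n$. This is the degree $n$ part of the cofree conilpotent $\mathcal C$-coalgebra.

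A rule is of **Loday type** if, for some $\mathcal C$, the standard bialgebras exist and are $\mathcal C$-bialgebras, and every $\phi_n:F_n(V)\to Z_n(V)$ is bijective. These are Loday's hypotheses (H1) and (H2iso). Such a rule is rigid.

### 1.3. New results

**Theorem A.** *Fix a rigid rule. For every bialgebra $A$, with $Q=A/A^2$, there is an algebra morphism $\Psi_A:A\to\widehat F(Q)$, natural in $A$, with the following properties.*

1. *It induces isomorphisms $A/A^n\cong F(Q)/F(Q)^n$ for all $n$.*
2. *If $A$ is connected, it is an isomorphism onto $F(Q)$.*
3. *If the rule is of Loday type for $\mathcal C$ and $A$ is a $\mathcal C$-bialgebra, connected or not, it commutes with the coproducts.*

*Conversely, if the standard bialgebras exist but the rule is not rigid, then some connected bialgebra is not a free algebra.*

Rule (2) is of Loday type for the identities (3); we reprove this in §5. Foissy's theorem is the case in which parts 2 and 3 apply together. Part 2 does not assume (3), part 3 does not assume connectedness, and part 1 assumes neither. The examples in §6 show that the remaining hypotheses are needed.

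Now let $\mathcal P$ be one of our three operads. Collect the coproducts into one map $\Delta:A\to W\otimes A\otimes A$, where $\dim W$ is their number. We write elements of $W$ as coefficients. A rule is **infinitesimal** if it has the form

$$
\Delta(x*_iy)=g_i\,x\otimes y+\sum_{k}L_i^k\Delta x*_ky+\sum_k x*_kR_i^k\Delta y, \tag{4}
$$

with $g_i\in W$ and $L_i^k,R_i^k\in\operatorname{End}W$. It is a **law** if every linear map $V\to W\otimes F(V)^{\otimes2}$ extends to a bialgebra structure on $F(V)$. This says that (4) is compatible with the relations (1).

**Theorem B.** *An infinitesimal law for $\mathbb P_\nearrow$, $\mathbb P_\searrow$ or $\mathrm{Dend}$, with any finite number of coproducts, is rigid if and only if none of*

$$
x\succ y,\qquad x\prec y,\qquad (x\prec y)\succ z-x\prec(y\succ z)
$$

*is primitive in the standard bialgebra on $x,y,z$. For $\mathbb P_\searrow$ and $\mathrm{Dend}$, the first two elements suffice.*

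Put $L=L_1^1$, $R=R_2^2$, $M_k=L_2^k$ and $N_k=R_1^k$.

**Theorem C.** *The rigid infinitesimal rules with two coproducts are exactly the following. The vectors $g_1,g_2$ form a basis of $W$. In this basis,*

$$
L_1^2=R_2^1=0,\quad M_1=\operatorname{diag}(0,r_1),\quad M_2=1,\quad N_1=\operatorname{diag}(\ell_1,1),\quad N_2=\operatorname{diag}(\ell_2,0). \tag{5}
$$

*The maps $L,R$ are given in the table, where $\lambda,\rho\in K$ are arbitrary. An entry $a$ under $L$ means $Lg_k=a_kg_1$, and an entry $b$ under $R$ means $Rg_k=b_kg_2$.*

| Operad | $L$ | $R$ | Of Loday type |
|---|---|---|---|
| $\mathbb P_\nearrow$ | $(1,\lambda)$ | $(\rho,1)$ | iff $\lambda=\rho=0$ or $\lambda\rho=1$ |
| $\mathbb P_\nearrow$ | $(1,\lambda)$ | identity | always |
| $\mathbb P_\nearrow$ | identity | $(\rho,1)$ | always |
| $\mathbb P_\searrow$ | $(\rho,1)$ | $(\rho,1)$ | iff $\rho\in\{0,1\}$ |
| $\mathrm{Dend}$ | $(1,0)$ | $(0,1)$ | yes |
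| $\mathrm{Dend}$ | $(0,1)$ | $(0,1)$ | yes |
| $\mathrm{Dend}$ | $(1,0)$ | $(1,0)$ | yes |

Write $\Delta=g_1\delta_1+g_2\delta_2$. Foissy's rule (2) is the point $\lambda=1$ of the second row, with $D=\delta_1+\delta_2$ and $d=\delta_2$.

The fourth row gives rigidity theorems for his other operad. In his notation for the products, and with $D=\rho\delta_1+\delta_2$, it reads

$$
\begin{aligned}
\delta_1(x\searrow y)&=x\otimes y+Dx\searrow y+x\,\delta_1y, &\quad \delta_1(xy)&=(\delta_1x)\,y,\\
\delta_2(xy)&=x\otimes y+(\delta_2x)\,y+x\,Dy, &\quad \delta_2(x\searrow y)&=x\searrow\delta_2y.
\end{aligned}
$$

In the first and fourth rows, $\operatorname{tr}(LR)$ equals $\lambda\rho$ and $\rho$ respectively. These parameters therefore cannot be removed by changing the basis of coproducts or by rescaling the products.

I do not claim the individual rules of Loday type as new, since several occur in the works cited above. What is new, to my knowledge, is Theorem A, the criterion of Theorem B, the completeness of the list, and the rules not of Loday type. For these last rules, no choice of coalgebra axioms satisfies the isomorphism hypothesis of [L2, LMW, BD1]. Theorem A also covers rules of Hopf type, whereas Theorems B and C concern only infinitesimal rules.

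## 2. Proof of Theorem A

We pass to associated graded objects, as in [MM]. The map $\Psi_A$ is modelled on the Magnus expansion of a free group.

Two facts follow directly from the form of a rule.

- An algebra morphism between bialgebras that commutes with the coproducts on generators does so everywhere. Indeed, the elements on which it commutes with all coproducts form a subalgebra.
- If $J$ is the ideal generated by a primitive element, then $A/J$ is a bialgebra. Indeed, the elements $x\in J$ with $\delta x\in J\otimes A+A\otimes J$ for all $\delta$ form an ideal.

### Step 1. The associated graded algebra is free

The rule gives, by induction on $n$,

$$
\delta(A^n)\subseteq U^n:=\sum_{p,q\ge1,\ p+q\ge n}A^p\otimes A^q. \tag{6}
$$

The case $n=1$ holds because $U^1=A\otimes A$. Put $\operatorname{gr}_nA=A^n/A^{n+1}$. Since we work over a field,

$$
U^n/U^{n+1}=\bigoplus_{p+q=n}\operatorname{gr}_pA\otimes\operatorname{gr}_qA.
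$$

Thus $\operatorname{gr}A$ is a bialgebra. It is generated by $Q$, and $Q$ is primitive because $U^1=U^2$. Hence the canonical surjection

$$
f:F(Q)\longrightarrow\operatorname{gr}A
$$

is a morphism of graded bialgebras. A nonzero homogeneous element of least degree in $\ker f$ would be primitive of degree at least 2. By rigidity, $f$ is an isomorphism.

It follows that *a bialgebra $B$ which is positively graded as an algebra is free on homogeneous generators.* Choose a graded complement $V$ of $B^2$. The map $F(V)\to B$ is surjective by induction on the grading. It is injective because it induces $f$ on the associated graded algebras.

### Step 2. Construction of $\Psi_A$, and part 1

Each $\phi_n$ is injective, by induction on $n$. If $0\ne t\in F_n(V)$ with $n\ge2$, then some $\delta t$ has a nonzero component in some $F_p\otimes F_q$. By induction, some $c\otimes c'$ with $c\in T_p$ and $c'\in T_q$ does not kill this component. It kills the other components for degree reasons. So $(c\otimes c')\delta t\ne0$.

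The natural map $\phi_n$ is induced by its multilinear part, an injection of $K[S_n]$-modules $\mathcal P(n)\to K[S_n]^{T_n}$. This injection splits. In characteristic zero this is Maschke's theorem. In the nonsymmetric case, $\mathcal P(n)$ is free and $K[S_n]$ is self-injective. Fix a splitting once and for all. It gives a natural map

$$
\sigma_n:(V^{\otimes n})^{T_n}\to F_n(V),\qquad \sigma_n\phi_n=\mathrm{id}.
$$

Let $\pi:A\to Q$ be the projection. Define

$$
\chi_n(x)=\big(\pi^{\otimes n}c(x)\big)_{c\in T_n},\qquad \theta_n=\sigma_n\chi_n,\qquad \theta=(\theta_n)_n:A\to\widehat F(Q).
$$

By (6), $\chi_n$ kills $A^{n+1}$, and on $\operatorname{gr}_nA$ it induces $\phi_nf^{-1}$. So $\theta$ is filtered and $\operatorname{gr}\theta=f^{-1}$. It therefore extends to a linear bijection

$$
\widehat\theta:\widehat A=\varprojlim A/A^n\longrightarrow\widehat F(Q).
$$

Let $S:\widehat F(Q)\to\widehat A$ be the continuous algebra morphism that agrees with $\widehat\theta^{-1}$ on $Q$. Then $\operatorname{gr}S=f$, so $S$ is a filtered isomorphism. Define $\Psi_A$ as the map $A\to\widehat A$ followed by $S^{-1}$. Every step is natural in $A$, and part 1 follows.

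### Step 3. Part 2

Put $C_0=0$ and

$$
C_m=\Big\{x:\ \delta x\in\sum_{p,q\ge1,\ p+q=m}C_p\otimes C_q\text{ for all }\delta\Big\}.
$$

This is an increasing filtration, and $T_n$ kills $C_m$ for $n>m$.

Conversely, suppose that $T_n$ kills $x$ for all $n>m$. Write $\delta x=\sum u_k\otimes v_k$ with both families linearly independent. Then $T_n$ kills every $u_k$ and $v_k$ for all $n>m-1$. Induction on $m$ gives $x\in\bigcup_j C_j$. So $A$ is connected exactly when $A=\bigcup_j C_j$.

For any rule we have

$$
C_p*C_q\subseteq C_{p+q}. \tag{7}
$$

To see this, use induction on $p+q$ and expand $\delta(x*y)$. In each term, the filtration indices of the factors are positive and sum to $p+q$. Each of the two groups has a smaller sum, so the induction hypothesis applies to it.

Let $A$ be connected. By (7), $B=\bigoplus_m C_m/C_{m-1}$ is a positively graded bialgebra. By Step 1 it is free on a graded space $V=\bigoplus V_m$. Give $V_m$ *weight* $m$ and lift it to $C_m$. The resulting map $F(V)\to A$ is an isomorphism on the associated graded spaces of these increasing filtrations, hence an isomorphism.

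We may therefore identify the algebra $A$ with $F(V)$, and $Q$ with $V$. Then $C_m$ is spanned by the monomials of weight at most $m$, and these have degree at most $m$.

The coproducts of $A$ and the maps $\pi$ and $\sigma_n$ do not increase total weight. Hence $\theta(C_m)\subseteq C_m$. By Step 2, $\theta-\mathrm{id}$ strictly increases degree, so it is nilpotent on $C_m$. Thus $\theta$ is bijective on $C_m$, and $S(V_m)\subseteq C_m$.

By (7), $S$ preserves each $C_m$. Since $S-\mathrm{id}$ also strictly increases degree, $S$ is bijective on each $C_m$. So $S$ maps $F(Q)$ isomorphically onto $A$.

### Step 4. Part 3

If $A$ is a $\mathcal C$-bialgebra, then $\chi_n(A)\subseteq Z_n(Q)=\operatorname{im}\phi_n$. Hence $\phi_n\theta_n=\chi_n$. For $p+q=n$, $c\in T_p$ and $c'\in T_q$, we get

$$
(c\otimes c')\delta\theta_n(x)=\pi^{\otimes n}(c\otimes c')\delta x=(c\otimes c')(\theta_p\otimes\theta_q)\delta x.
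$$

The maps $c\otimes c'$ are jointly injective on $F_p\otimes F_q$ and vanish on the other bidegrees of total degree $n$. Therefore

$$
\delta\theta_n=\sum_{p+q=n}(\theta_p\otimes\theta_q)\delta. \tag{8}
$$

We show by induction on $n$ that the degree $n$ part of $\theta(x*y)-\theta(x)*\theta(y)$ vanishes for all $x,y$. This is clear for $n=1$. For $n\ge2$, apply $\delta$ to this part and expand, using (8) and the rule. Both tensor factors have degree less than $n$, where $\theta$ is already multiplicative, so the result is zero. The degree $n$ part is thus primitive, and it vanishes by rigidity.

So $\theta$ is an algebra morphism. The continuous endomorphism $\widehat\theta S$ fixes $Q$, hence is the identity. Thus $\Psi_A=\theta$, and (8) proves part 3.

### Step 5. The converse

Suppose that $0\ne t\in F_n(V)$ is primitive, with $n\ge2$. We may take $V$ finite-dimensional. Then $A=F(V)/(t)$ is a connected bialgebra with $A/A^2=V$ and $\dim A^n/A^{n+1}<\dim F_n(V)$. It is therefore not free. ∎

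## 3. The equations of an infinitesimal law

The **mirror** of an equation is obtained by the exchanges

$$
g_1\leftrightarrow g_2,\qquad L\leftrightarrow R,\qquad M_k\leftrightarrow N_{3-k},\qquad \ell_k\leftrightarrow r_{3-k}.
$$

It corresponds to reading all products and tensors from right to left.

**Proposition 1.** *Rule (4) is a law if and only if $L_1^2=R_2^1=0$ and the following equations and their mirrors hold, where $g_\ell=\ell_1g_1+\ell_2g_2$:*

$$
Lg_\ell=g_1,\qquad M_1g_1=0,\qquad M_2g_1=g_1,\qquad M_kg_2=r_kg_2, \tag{9}
$$

$$
N_1L=\ell_1LN_1,\qquad N_2L=L(\ell_1N_2+\ell_2R),\qquad M_kN_m=N_mM_k, \tag{10}
$$

$$
L(\ell_1L+\ell_2M_1)=\ell_1L,\qquad \ell_2LM_2=\ell_2L,\qquad M_1L=0,\qquad M_2L=L, \tag{11}
$$

$$
M_1M_k=r_1\ell_kM_1,\qquad M_2M_1=r_2M_1,\qquad M_2M_2=M_2. \tag{12}
$$

*If $g_1,g_2$ span $W$, the existence of the standard bialgebras already implies that (4) is a law.*

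**Proof.** Identify the indices $1,2$ with the basis vectors of $K^2$, and extend $g_i$, $L_i^k$ and $R_i^k$ linearly in $i$. Put

$$
[k,m]=(x*_ky)*_mz,\qquad \{k,m\}=x*_k(y*_mz).
$$

The relations (1) are $[i,j]=\{p,q\}$, where $(i,j,p,q)$ is $(\ell,1,1,1)$, $(1,2,1,2)$ or $(2,2,2,r)$.

Apply (4) twice to both sides of such a relation. Compare the terms with no coproduct, then those with $\Delta y$, with $\Delta x$ and with $\Delta z$. This gives the conditions

$$
\begin{aligned}
&\text{(a)}\quad L_j^kg_i=q_kg_p,\qquad R_p^kg_q=i_kg_j,\\
&\text{(b)}\quad L_j^mR_i^k=R_p^kL_q^m,\\
&\text{(c)}\quad \sum_{k,m}L_j^mL_i^k\otimes[k,m]=\sum_kL_p^k\otimes\{k,q\},\\
&\text{(d)}\quad \sum_{k,m}R_p^kR_q^m\otimes\{k,m\}=\sum_kR_j^k\otimes[i,k].
\end{aligned}
$$

In (c) and (d), the brackets are read as ternary operations of $\mathcal P$.

*These conditions are necessary.* Taking $x,y,z$ to be primitive generators gives (a). For the others, let one of $x,y,z$ have coproduct $\omega\,u\otimes v$, where $\omega\in W$ and $u,v$ are new generators. In a standard bialgebra the case $\omega=g_k$ is realized by the element $u*_kv$. So if $g_1,g_2$ span $W$, the existence of the standard bialgebras already forces (a)–(d).

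*They are sufficient.* Use (4) to define $\Delta$ recursively on the algebra with two products and no relations generated by $V$, with values in $W\otimes F(V)^{\otimes2}$. The elements killed both by $\Delta$ and by the projection to $F(V)$ form an ideal. By (a)–(d), this ideal contains every instance of (1). So $\Delta$ descends to $F(V)$.

It remains to simplify the conditions. A basis of the ternary operations is

$$
[1,1],\quad[2,1],\quad[1,2]=\{1,2\},\quad\{2,1\},\quad\{2,2\},
$$

and we have $\{1,1\}=[\ell,1]$ and $[2,2]=\{2,r\}$. For the first two relations, the coefficients of $\{2,1\}$ and $\{2,2\}$ in (c) give

$$
L_1^2L_\ell^2\otimes r=L_1^2\otimes(1,0),\qquad L_2^2L_1^2\otimes r=L_1^2\otimes(0,1).
$$

The vector $r$ cannot be a nonzero multiple of both $(1,0)$ and $(0,1)$. Hence $L_1^2=0$, and symmetrically $R_2^1=0$.

With these substitutions, (a) becomes (9) and its mirror, and (b) becomes (10) and its mirror. The remaining coefficients of (c) give (11) for the first two relations and (12) for the third. Condition (d) is the mirror of (c). ∎

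## 4. Proof of Theorem B

Write $F=F(V)$ and $F^+=K1\oplus F$, with $1\succ x=x=x\prec1$. Consider the map

$$
F^+\otimes V\otimes F^+\to F,\qquad u\otimes v\otimes w\mapsto u\succ v\prec w. \tag{13}
$$

For any $\ell,r$, its image contains $V$. By (1), the image is stable under $t\mapsto x\succ t$ and $t\mapsto t\prec x$ for all $x\in F$. So (13) is surjective, and the Catalan recurrence shows that

$$
\text{every }\mathcal P_{\ell,r}\text{ has dimension at most }\mathrm{Cat}_n\text{ in arity }n. \tag{14}
$$

For our three operads equality holds, so (13) is bijective. Hence $F_n=\bigoplus_{k=1}^nF_{n,k}$, where $F_{n,k}$ is spanned by the elements $u\succ v\prec w$ with $\deg u=k-1$.

Fix a law. For $v\in V$ and $u\in F$,

$$
\Delta(u\succ v)=g_1\,u\otimes v+L\Delta u\succ v.
$$

By (9), all its coefficients lie in $\operatorname{im}L$. By (11), $M_1=0$ and $M_2=1$ on that space. Therefore

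$$
\begin{aligned}
\Delta(u\succ v\prec w)={}&L\Delta u\succ(v\prec w)+g_1\,u\otimes(v\prec w)\\
&+g_2\,(u\succ v)\otimes w+(u\succ v)\prec R\Delta w.
\end{aligned}\tag{15}
$$

The first line is absent if $u=1$, and the second is absent if $w=1$.

Let $\Delta_j$ be the component of $\Delta$ whose left tensor factor has degree $j$. Formula (15) gives two facts about $F_{n,k}$.

- The coefficients of $\Delta_j$ lie in $\operatorname{im}L$ when $j<k$, and in $\operatorname{im}R$ when $j\ge k$.
- If $k>1$, then $\Delta_{k-1}$ is $g_1$ times an injective map. If $k<n$, then $\Delta_k$ is $g_2$ times an injective map.

The condition in Theorem B is clearly necessary. For sufficiency, assume that $x\succ y$ and $x\prec y$ are not primitive. This means that $g_1\ne0$ and $g_2\ne0$. Let $t=\sum_kt_k\ne0$, with $t_k\in F_{n,k}$ and $n\ge2$.

**Case 1: $g_2\notin\operatorname{im}L$.** Let $k$ be least with $t_k\neq0$. If $k<n$, reduce the coefficients modulo $\operatorname{im}L$. Then $\Delta_kt\equiv\Delta_kt_k\not\equiv0$. If $k=n$, then $t=t_n$ and $\Delta_{n-1}t\ne0$. So the law is rigid.

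**Case 2: $g_1\notin\operatorname{im}R$.** Let $k$ be greatest with $t_k\ne0$. If $k>1$, then $\Delta_{k-1}t$ is nonzero modulo $\operatorname{im}R$. If $k=1$, then $\Delta_1t\ne0$. Again the law is rigid.

**Case 3: $g_2\in\operatorname{im}L$ and $g_1\in\operatorname{im}R$.** The mirrors of (9) and (11) give $N_2g_1=\ell_2g_1$ and $N_2R=0$. Hence $\ell_2=0$, and the operad is $\mathbb P_\nearrow$.

By (11) and its mirror, $L$ and $R$ are then idempotent. So $Lg_2=g_2$ and $Rg_1=g_1$. Both $(x\prec y)\succ z$ and $x\prec(y\succ z)$ now have coproduct

$$
g_1\,(x\prec y)\otimes z+g_2\,x\otimes(y\succ z).
$$

Their difference is primitive, which the condition excludes. ∎

## 5. Proof of Theorem C

### 5.1. The list

Let the rule be rigid with $\dim W=2$. No nonzero element $x*_sy$ is primitive, so $g_1,g_2$ form a basis. By Proposition 1 the rule is a law.

Equations (9) and their mirrors give (5). In each of the three cases, the diagonal matrices (5) satisfy all the equations involving only the $M_k$ and $N_k$. We solve the remaining equations.

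**For $\mathbb P_\nearrow$**, we have $M_1=N_2=0$ and $M_2=N_1=1$. The equations say that $L$ is an idempotent fixing $g_1$ and that $R$ is an idempotent fixing $g_2$. This gives the first three rows, together with the law $L=R=1$.

**For $\mathbb P_\searrow$**, we have $M_1=0$, $N_1=\operatorname{diag}(0,1)$ and $N_2=\operatorname{diag}(1,0)$. The equations become

$$
Lg_2=g_1,\quad Rg_2=g_2,\quad \operatorname{im}L=Kg_1,\quad \operatorname{im}R=Kg_2,\quad L=LR.
$$

Writing $Rg_1=\rho g_2$, the last equation says $Lg_1=\rho g_1$. This is the fourth row.

**For $\mathrm{Dend}$**, the equations $M_1L=0$ and $L(g_1+g_2)=g_1$, and their mirrors, show that $L$ and $R$ have table entries $(\xi,1-\xi)$ and $(1-\eta,\eta)$. What remains is

$$
L(L+M_1)=L,\qquad L(N_2+R)=L,
$$

and their mirrors. These are equivalent to $\xi^2=\xi$, $\eta^2=\eta$ and $(1-\xi)(1-\eta)=0$. This gives the last three rows.

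The law $L=R=1$ falls under Case 3 of §4 and is not rigid. Every law in the table falls under Case 1 or Case 2 and is rigid.

### 5.2. Rows two and three are of Loday type

By symmetry it suffices to treat row two. Put $D=\delta_1+\lambda\delta_2$ and $d=\delta_2$. The rule is then (2), except that $x\otimes y$ has coefficient $\lambda$ in $D(x\prec y)$.

Let $(e,e')$ be $(D,D)$, $(D,d)$ or $(d,d)$, and put $E=(e\otimes1)e'-(1\otimes e')e$. For either product $*$, write

$$
e(x*y)=s\,x\otimes y+p\,ex*y+x*ey,
$$

and define $s',p'$ likewise for $e'$. Expanding gives

$$
E(x*y)=(1-p)s'\,ex\otimes y+p'\big((e\otimes1)e'x-p(1\otimes e')ex\big)*y+x*Ey.
$$

In every case $p=1$ or $s'=p'=0$. Hence

$$
E(x*y)=p'\,Ex*y+x*Ey. \tag{16}
$$

So the identities (3) hold in a bialgebra as soon as they hold on its generators. In particular, the standard bialgebras are $\mathcal C$-bialgebras for $\mathcal C=\mathbb P_\nearrow$.

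The maps $\phi_n$ are injective by Step 2 of §2. For finite-dimensional $V$, both $F_n(V)$ and $Z_n(V)$ have dimension $\mathrm{Cat}_n(\dim V)^n$, so $\phi_n$ is bijective. The case of general $V$ follows by taking unions.

### 5.3. The remaining rows

Let $a,b$ be the table entries of $L,R$. For $s\in K^2$ put $\delta_s=s_1\delta_1+s_2\delta_2$. For $t=u\succ v\prec w$, formula (15) becomes

$$
\delta_1t=u\otimes(v\prec w)+\delta_au\succ(v\prec w),\qquad
\delta_2t=(u\succ v)\otimes w+(u\succ v)\prec\delta_bw.
$$

Here $\delta_1t=0$ if $u=1$, and $\delta_2t=0$ if $w=1$. In the eight-dimensional space with basis $T_3$, define

$$
\begin{aligned}
E_1&=(\delta_a\otimes1)\delta_1-(1\otimes\delta_1)\delta_1, &\quad E_2&=(\delta_1\otimes1)\delta_2-(1\otimes\delta_2)\delta_1,\\
E_3&=(\delta_2\otimes1)\delta_2-(1\otimes\delta_b)\delta_2, &\quad \alpha_s&=(\delta_s\otimes1)\delta_s-(1\otimes\delta_s)\delta_s.
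\end{aligned}
$$

The $E_i$ are linearly independent, and they are the identities of $\mathcal P_{a,b}$-coalgebras. Applying the formulas for $\delta_1t$ and $\delta_2t$ twice gives

$$
E_1t=\alpha_a(u)\succ(v\prec w),\qquad E_2t=0,\qquad E_3t=(u\succ v)\prec\alpha_b(w), \tag{17}
$$

with the convention $\alpha_s(1)=0$.

**Claim.** *The rule is of Loday type if and only if $\alpha_a$ and $\alpha_b$ lie in the span of $E_1,E_2,E_3$.*

Suppose that they do. By (17) and induction on degree, all the $E_i$ vanish on $F$. So the standard bialgebras are $\mathcal P_{a,b}$-coalgebras. The injective maps $\phi_n$ are then bijective by (14).

Conversely, suppose that the rule is of Loday type for some $\mathcal C$. For an element $t$ of a $\mathcal C$-bialgebra $A$, the family $(c(t))_{c\in T_3}$ lies in $Z_3(A)=\phi_3(F_3(A))$. So a combination of elements of $T_3$ that vanishes on every $F_3(V)$ vanishes on $A$.

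By (17), the $E_i$ vanish on $F_3$. They therefore vanish on $F_4$. Taking $t=u\succ v$ and $t=v\prec w$ in (17) shows that $\alpha_a$ and $\alpha_b$ vanish on $F_3$.

Since $\phi_3$ is injective, the pairing between the span of $T_3$ and the five-dimensional space of ternary operations has rank 5. The combinations vanishing on $F_3$ thus form a space of dimension 3, which must be the span of the $E_i$. This proves the claim.

Finally, direct expansion gives

$$
\alpha_s-s_1^2E_1-s_1s_2E_2-s_2^2E_3=s_1(\delta_{s-s_1a}\otimes1)\delta_1-s_2(1\otimes\delta_{s-s_2b})\delta_2.
$$

The right side contains none of $(1\otimes\delta_1)\delta_1$, $(\delta_1\otimes1)\delta_2$ and $(\delta_2\otimes1)\delta_2$. So it lies in the span of the $E_i$ only if it is zero. The rule is therefore of Loday type exactly when

$$
s_1(s-s_1a)=s_2(s-s_2b)=0\qquad\text{for }s=a\text{ and }s=b.
$$

In row one this reads $\lambda(1-\lambda\rho)=\rho(1-\lambda\rho)=0$. In row four it reads $\rho(1-\rho)=0$. In the three dendriform rows it holds. ∎

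## 6. Sharpness

All three examples use Foissy's rule (2). It is a law, so the coproducts of free generators may be prescribed arbitrarily.

**Example 1: without (3), a connected bialgebra need not be standard.** On the free algebra generated by $x,u$, set

$$
Dx=dx=du=0,\qquad Du=x\otimes(x\prec x).
$$

This bialgebra is connected by (7). The map $D$ is not coassociative on $u$, so no isomorphism with a standard bialgebra preserves $D$.

**Example 2: without connectedness, $\Psi_A$ can be injective while $A$ is not free.** Let $A\subset\widehat F(Kx)$ be the subalgebra generated by $x$ and

$$
y=x+x\succ x+x\succ x\succ x+\cdots.
$$

The completed standard coproducts give $Dy=y\otimes y$ and $dy=0$. So $A$ is a bialgebra satisfying (3). Since $\bigcap_n A^n=0$, the map $\Psi_A$ is injective.

We have $y=x+x\succ y$ with $x\ne0$. In a free algebra, $\succ$ is injective on $F_p\otimes F_q$, because the $(p,q)$ component of $D(s\succ t)$ is $s\otimes t$. Comparing top degrees shows that this equation is impossible in a free algebra.

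**Example 3: $\Psi_A$ need not be injective, even when (3) holds and $D$ and $d$ are each conilpotent.** On the free algebra generated by $x,u$, set

$$
Dx=dx=Du=0,\qquad du=x\otimes(u\succ x).
$$

Since $d(u\succ x)=0$, the identities (3) hold on the generators, and hence everywhere by (16). Applying (7) to the rule for $D$ alone, and to the rule for $d$ alone, shows that each coproduct is conilpotent. Put

$$
t=u-x\prec(u\succ x)+(x\prec u)\succ x.
$$

Both cubic monomials have $D$-coproduct $x\otimes(u\succ x)+(x\prec u)\otimes x$. Their $d$-coproducts are $x\otimes(u\succ x)$ and $0$ respectively. So $t$ is primitive, and the quotient $A$ by the ideal $(t)$ is a bialgebra with the same properties.

The relation $t=0$ gives $u\in\bigcap_nA^n=\ker\Psi_A$. To see that $u\ne0$ in $A$, take the space with basis $x,u,v$ whose only nonzero basis products are

$$
u\succ x=v,\qquad x\prec v=u.
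$$

Both sides of each duplicial relation vanish, so this is a $\mathbb P_\nearrow$-algebra. In it, $t=0$ and $u\ne0$.

Thus $A$ is not free. In particular, connectedness in Foissy's theorem and in part 2 of Theorem A must include the mixed iterated coproducts.
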